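\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=30truemm,right=30truemm]{geometry}

\title[MMP for analytic lc pairs via algebraization]{Minimal model program for analytic log canonical pairs via algebraization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step1}{Step}
\newtheorem{step2}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Enokizono and Hashizume on the minimal model program for lc pairs that are projective over complex analytic spaces.
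We deduce them from their algebraic counterparts by means of Popescu's theorem and an extension argument for klt pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fujino \cite{fujino} carried the minimal model program (MMP) for klt pairs \cite{bchm} over to projective morphisms of complex analytic spaces; see \cite{lm} for another approach.
His programs run over a neighborhood of a compact set, and this neighborhood may shrink at every step.
A projective morphism $\pi\colon X\to Y$ and a compact set $W\subset Y$ are said to satisfy (P) when
\begin{itemize}
\item[(P1)] the space $X$ is normal and irreducible,
\item[(P2)] the base $Y$ is Stein,
\item[(P3)] $W$ has a basis of Stein open neighborhoods, and
\item[(P4)] every analytic subset of a neighborhood of $W$ meets $W$ in a set with finitely many connected components.
\end{itemize}

Enokizono and Hashizume \cite{eh} extended the theory to two classes of lc pairs.
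The purpose of this note is to give a simpler proof of their main results, which read as follows.

\begin{thm}[{\cite[Theorem 1.1]{eh}}, cf.~\cite{hh}]\label{thm--ample}
Assume that $\pi\colon X\to Y$ and $W$ satisfy (P).
Consider an lc pair $(X,B+A)$ in which $B\geq0$ and $A\geq0$ are $\R$-divisors and $A$ is $\pi$-ample.
Take a dlt blow-up $f\colon(\tilde X,\tilde B)\to(X,B)$, set $\tilde\Gamma=\tilde B+f^*A$, and take an $\R$-divisor $\tilde H$, ample over $Y$, for which $(\tilde X,\tilde\Gamma+\tilde H)$ is lc and $K_{\tilde X}+\tilde\Gamma+\tilde H$ is nef over $W$.
Then some $(K_{\tilde X}+\tilde\Gamma)$-MMP over $Y$ around $W$ with scaling of $\tilde H$ terminates.
After $Y$ is shrunk around $W$, its output is a log minimal model or a Mori fiber space of $(X,B+A)$ over $Y$ around $W$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{eh}}, cf.~\cite{birkar}, \cite{hx}, \cite{has-mmp}]\label{thm--trivial}
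Assume that $\pi\colon X\to Y$ and $W$ satisfy (P).
Consider a dlt pair $(X,B)$ and an $\R$-Cartier divisor $A\geq0$ with $(X,B+A)$ lc and $K_X+B+A\sim_{\R,Y}0$.
Take a $\pi$-ample $\R$-divisor $H$ for which $(X,B+H)$ is lc and $K_X+B+H$ is nef over $W$.
Then some $(K_X+B)$-MMP over $Y$ around $W$ with scaling of $H$ terminates.
After $Y$ is shrunk around $W$, its output is a log minimal model or a Mori fiber space of $(X,B)$ over $Y$ around $W$.
\end{thm}

The proof in \cite{eh} rebuilds the strategy of \cite{has-finite} in the analytic category.
It needs analytic forms of special termination, of Birkar's termination theorem, of criteria for minimal models in terms of Nakayama--Zariski decompositions, of the canonical bundle formula, and of weak semistable reduction.
These lead to a theorem on log abundant pairs \cite[Theorem 1.3]{eh}.
Algebraic results enter as well, among them the algebraic case of Theorem \ref{thm--ample}.
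The refinements in \cite{eh2} rest on \cite{eh}.

We need none of this analytic lc theory. In particular, we neither use nor reprove \cite[Theorem 1.3]{eh}.
Our inputs are Fujino's klt theory, the algebraic theorems of \cite{hh} and \cite{has-mmp}, and Popescu's theorem.
Termination will follow in a few lines from the next statement, in which the fixed part is taken on higher models as in Definition \ref{defn--fixed}.

\begin{thm}[= Theorem \ref{thm--affine}]\label{thm--key}
Let $D_t$ denote $K_{\tilde X}+\tilde\Gamma+t\tilde H$ in Theorem \ref{thm--ample} and $K_X+B+tH$ in Theorem \ref{thm--trivial}.
Suppose that each $D_t$ with $0<t\leq1$ is $\R$-linearly equivalent to an effective divisor over a neighborhood of $W$.
Then there is $\epsilon>0$ such that, for every $y\in W$, the fixed part of $D_t$ near $y$ is an affine function of $t\in(0,\epsilon]$.
\end{thm}

The idea is the following.
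Near a point of $Y$, a log resolution $V$ of $X$ need not be algebraic.
By Popescu's theorem, however, it is cut out of an algebraic log smooth pair $V^\sharp\to S$ of larger dimension by holomorphic functions on $S$, and the smoothness of $V$ forces the cut to be transversal.
On $V^\sharp$ the fixed part is affine because an algebraic MMP terminates.
It remains to show that fixed parts commute with transversal cuts.
Since $t>0$, this is a question about klt pairs with big boundary.

We answer it by adapting the argument of Hacon, M\textsuperscript{c}Kernan and Xu for the deformation invariance of log plurigenera \cite[Section 4]{hmx}.
Both the use of a model with mild singularities and the lowering of the boundary by the fixed part on the special fiber come from there.
Deriving termination from the linearity of asymptotic vanishing orders is also a known idea; see \cite{cl} and \cite[Section 6]{hu}, and compare the proof of \cite[Theorem 4.1]{birkar} and its analytic version in \cite{eh}.
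Relative GAGA was applied to the analytic MMP in \cite{lm}.

Section \ref{sec2} states the results that we quote.
Section \ref{sec3} sets up the MMP with scaling for dlt pairs.
Section \ref{sec4} proves that fixed parts commute with restriction.
Section \ref{sec5} constructs $V^\sharp$ and proves the three theorems.

\section{Preliminaries}\label{sec2}

Our terminology is that of \cite{fujino} and \cite[Definitions 3.1 and 3.5]{eh}.
Ampleness, bigness and semi-ampleness are relative to the base.
We shrink the base freely around the compact set under consideration.
Thus divisors have finitely many components, and $\R$-Cartier divisors are finite linear combinations of Cartier divisors.
If shrinking disconnects a variety, we treat its components one at a time.
A {\em general member} of a semi-ample $\R$-divisor is an $\R$-linearly equivalent combination, with small positive coefficients, of general members of finite-dimensional free linear systems.
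We use Bertini's theorem, the negativity lemma and plt adjunction (including the normality of the reduced boundary) without comment.

\subsection{Analytic results}

\begin{thm}[{\cite[Theorem 12.4 and Section 13]{bm}}]\label{thm--resol}
Let $X$ be a normal analytic variety and $\Delta\geq 0$ an $\R$-divisor.
Near any compact set, $(X,\Delta)$ has a log resolution $g\colon V\to X$ that is a finite composite of blow-ups with centers over the locus where $(X,\Supp\Delta)$ is not simple normal crossing (snc).
In particular, $-F$ is $g$-ample for some $g$-exceptional divisor $F\geq0$.
\end{thm}

A dlt pair is snc at general points of its lc centers.
So for a dlt pair, all exceptional divisors of this resolution have discrepancy greater than $-1$.

\begin{thm}[Fujino]\label{thm--klt}
Assume that $\pi\colon X\to Y$ and $W$ satisfy (P), and let $(X,\Psi)$ be a klt pair with $\Psi$ big.
The following hold after shrinking $Y$ around $W$.
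\begin{enumerate}[(1)]
\item The cone $\overline{\rm NE}(X/Y;W)$ is the sum of its $(K_X+\Psi)$-nonnegative part and finitely many negative extremal rays.
Each of these rays has a contraction $X\to Z$, and $\R$-Cartier divisors trivial on the ray are $\R$-linearly equivalent to pullbacks from $Z$.
If $X\to Z$ is bimeromorphic, then $(X,\Psi)$ has a log canonical model over $Z$.
\item If $K_X+\Psi$ is nef over $W$, then it is semi-ample.
\item If $X$ is smooth, then some $(K_X+\Psi)$-MMP ends with a log minimal model or a Mori fiber space over $Y$ around $W$.
\item Suppose that $\Psi$ contains a general ample $\Q$-divisor and that $(X,\Psi+H)$ is klt, where $H\geq0$.
Then only finitely many bimeromorphic contractions, up to isomorphism over neighborhoods of $W$, are weak lc models of pairs $(X,\Psi+tH)$ with $0\leq t\leq1$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[Sections 7 and 8, Theorems G, 1.8 and 1.18]{fujino}.
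For (3) see \cite[Theorem 1.7]{fujino}, and for (4) see \cite[Theorem E]{fujino}.

\subsection{Algebraic results}

\begin{thm}\label{thm--alg}
Let $X\to S$ be a projective morphism of normal quasi-projective complex varieties, and let $(X,\Delta)$ be an lc pair with $K_X+\Delta$ pseudo-effective over $S$.
\begin{enumerate}[(1)]
\item {\rm(\cite[Theorem 1.5]{hh}, \cite[Theorem 1.1]{has-mmp})}
Suppose that $(X,B)$ and $(X,B+A)$ are lc, with $A\geq0$.
If either $A$ is ample and $\Delta=B+A$, or $K_X+B+A\sim_{\R,S}0$ and $\Delta=B$, then $(X,\Delta)$ has a log minimal model over $S$.
\item {\rm(\cite[Lemma 2.15]{has-mmp}, \cite[Theorem 1.7]{hh})}
Suppose that $(X,\Delta)$ has a log minimal model over $S$.
Let $h\colon V\to X$ be projective and birational, and let $(V,\Theta)$ be a log smooth lc pair with $K_V+\Theta-h^*(K_X+\Delta)$ effective and $h$-exceptional.
Let $L$ be an ample $\R$-divisor with $(V,\Theta+L)$ lc and $K_V+\Theta+L$ nef over $S$.
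Then some $(K_V+\Theta)$-MMP over $S$ with scaling of $L$ ends with a log minimal model.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm--popescu}
Let $R=\C\{z_1,\dots,z_n\}$ be the ring of convergent power series.
\begin{enumerate}[(1)]
\item {\rm(Popescu \cite{popescu}, \cite[Tag 07GC]{stacks})}
$R$ is a filtered colimit of smooth $\C$-algebras.
\item {\rm(Relative GAGA, \cite[Theorem C.1.1]{at})}
For a projective complex variety $\PP$, analytification is an equivalence from coherent sheaves on $\PP\times{\rm Spec}\,R$ to coherent sheaves on the germ of $\PP\times\C^n$ along $\PP\times\{0\}$.
\end{enumerate}
\end{thm}

\section{Minimal model program with scaling}\label{sec3}

This section records standard consequences of Theorem \ref{thm--klt}.
We include the proofs because $X$ is not assumed to be $\Q$-factorial.

\begin{defn}
Let $\phi\colon X\dashrightarrow X'$ be a bimeromorphic contraction over the base, and let $p$ and $q$ be the maps from a common resolution to $X$ and $X'$.
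Suppose that $D$ and $\phi_*D$ are $\R$-Cartier.
We call $\phi$ {\em $D$-nonpositive} if $p^*D\geq q^*\phi_*D$.
It is a {\em semi-ample model} of $D$ if moreover $\phi_*D$ is semi-ample.
\end{defn}

\begin{lem}\label{lem--scaling}
Assume that $\pi\colon X\to Y$ and $W$ satisfy (P).
Let $(X,\Delta)$ be dlt and $H$ ample, put $D_t=K_X+\Delta+tH$, and suppose that $D_1$ is nef over $W$.
Consider a $D_0$-MMP $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ with scaling of $H$.
Write $D_{i,t}$ for the transform of $D_t$ on $X_i$, and put $\lambda_{-1}=1$ and
$$\lambda_i=\inf\{t\geq0\mid D_{i,t}\text{ is nef over }W\}.$$
Then the $\lambda_i$ do not increase, and the following hold.
\begin{enumerate}[(1)]
\item For positive $t\in[\lambda_i,\lambda_{i-1}]$, the map $X\dashrightarrow X_i$ is a semi-ample model of $D_t$ over a neighborhood of $W$.
\item If $\lambda_i>0$, then $X_i$ has a $D_{i,0}$-negative extremal contraction of fiber type, or the MMP can be continued by one more step.
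\item If the MMP is infinite, then $\lambda_i\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find, for each $t>0$, a klt boundary $\Psi_t\sim_\R\Delta+tH$ containing a general ample $\Q$-divisor.
Take $g$ and $F$ as in Theorem \ref{thm--resol} and write $K_V+\Delta_V=g^*(K_X+\Delta)$.
Put $G=\eta F-\delta g_*^{-1}\lfloor\Delta\rfloor$ with $0<\delta\ll\eta\ll t$.
Then $\Delta_V+G$ has coefficients less than one, and $\frac t2g^*H-G$ is ample.
Let $H'$ and $H''$ be general members of $\frac t2g^*H-G$ and $\frac t2H$.
Then $\Psi_t=g_*(\Delta_V+G+H')+H''$ works.

Assume inductively that $D_{i,\lambda_{i-1}}$ is nef over $W$ and that $X\dashrightarrow X_i$ is $D_t$-nonpositive for $0\leq t\leq\lambda_{i-1}$.
For such $t>0$, the transform of $\Psi_t$ is a big klt boundary on $X_i$.
So (1) follows from Theorem \ref{thm--klt} (2).

Suppose that $\lambda_i>0$ and fix $t\in(0,\lambda_i)$.
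One of the finitely many $D_{i,t}$-negative extremal rays is $D_{i,\lambda_i}$-trivial, since otherwise $\lambda_i$ could be lowered.
Let $X_i\to Z$ contract any such ray.
Then $D_{i,\lambda_i}$ is $\R$-linearly equivalent to the pullback of a divisor that is nef over $W$.
Hence $D_{i,0}$, $D_{i,t}$ and the transform of $-H$ are positive multiples of one another up to $\sim_{\R,Z}$.
If $X_i\to Z$ is bimeromorphic, the log canonical model in Theorem \ref{thm--klt} (1) is therefore a step of the $D_0$-MMP with scaling, and the inductive assumption persists.
This proves (2).

Suppose that the MMP is infinite and $\lambda_i\geq t>0$ for all $i$.
We may replace $H$ by a general member.
Then each $X_i$ is a weak lc model of the klt pair $(X,\Psi_t+(\lambda_i-t)H)$.
The maps $X\dashrightarrow X_i$ are pairwise distinct, because every step increases some discrepancy over $W$ and decreases none.
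This contradicts Theorem \ref{thm--klt} (4).
\end{proof}

Assertion (1) also holds for quasi-projective varieties, over the whole base.
The proof is the same, with the usual base point free theorem \cite[Theorem 3.9.1]{bchm}.

\section{Fixed parts and restriction}\label{sec4}

In this section $S$ is a complex space and $y\in S$ is a point.
Varieties are normal and projective over $S$, and we regard them as germs along the fiber over $y$.
Theorem \ref{thm--klt} applies with $W=\{y\}$.

\subsection{Definition and basic properties}

We identify an $\R$-Cartier divisor with its pullbacks to higher bimeromorphic models.
We write $|D|_\R$ for the set of effective divisors that are $\R$-linearly equivalent to $D$ over some neighborhood of $y$.
This set does not change when $D$ is pulled back to a higher model.

\begin{defn}\label{defn--fixed}
Let $D$ be an $\R$-Cartier divisor on $X$.
A {\em fixed part} of $D$ is an $\R$-Cartier divisor $N\geq0$ on a higher model of $X$ such that $D-N$ is semi-ample and $C\geq N$ for all $C\in|D|_\R$.
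We denote it by $N(D)$, or by $N_y(D)$ when the point matters.
\end{defn}

A fixed part need not exist. It depends only on the $\R$-linear equivalence class of $D$, and its existence implies $|D|_\R\neq\emptyset$.

\begin{lem}\label{lem--fixed}
Fixed parts have the following properties.
\begin{enumerate}[(1)]
\item If $N$ is a fixed part of $D$, and $D-N'$ is semi-ample with $N'\geq0$, then $N\leq N'$.
In particular, $N(D)$ is unique.
\item If $G\geq0$ is $\R$-Cartier and $C\geq G$ for all $C\in|D|_\R$, then $N(D)=N(D-G)+G$, and each side exists if the other does.
\item If $\phi$ is a semi-ample model of $D$, then $N(D)=p^*D-q^*\phi_*D$.
\item Let $X$ be smooth and $D\sim_\R K_X+\Psi$, where $(X,\Psi)$ is klt and $\Psi$ is big.
If $|D|_\R\neq\emptyset$, then $N(D)$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
A general member of a semi-ample divisor contains none of a given finite set of prime divisors.
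This gives (1).
It also gives $N(D)\geq G$ in (2), and then (2) follows from $|D|_\R=|D-G|_\R+G$.
For (3), note that $p^*C-q^*\phi_*C=p^*D-q^*\phi_*D$ for all $C\in|D|_\R$.
In (4) an MMP cannot end with a Mori fiber space, so Theorem \ref{thm--klt} (2) and (3) provide a semi-ample model.
\end{proof}

Let $T$ be a prime divisor on $X$, and let $N$ be an $\R$-Cartier divisor on a higher model whose coefficient along the strict transform of $T$ is zero.
We write $N|_T$ for the pullback of $N$ to the normalization of that strict transform.
This operation is linear and does not depend on the model.

\subsection{Restriction to a hypersurface}

\begin{prop}[cf.~{\cite[Section 4]{hmx}}]\label{prop--restriction}
Let $X$ be smooth, and let $u$ be a holomorphic function on $S$ with $u(y)=0$ whose divisor $T$ on $X$ is reduced and smooth.
Let $\Theta\geq0$ be such that $T+\Theta$ is a boundary with snc support, and let $L$ be an ample $\R$-divisor.
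Put
$$D=K_X+\Theta+L,\qquad D_T=K_T+\Theta|_T+L|_T\sim_\R D|_T.$$
If $|D_T|_\R\neq\emptyset$, then $N(D)$ and $N(D_T)$ exist, $N(D)$ has coefficient zero along $T$, and
$$N(D)|_T=N(D_T).$$
\end{prop}

\begin{proof}
We may assume that the fiber of $X$ over $y$ is connected.
It lies in the smooth divisor $T$, so $T$ is irreducible.

\begin{step1}
We first make $(T,\Theta|_T)$ canonical.

By moving a small multiple of $\lfloor\Theta\rfloor$ into $L$, we may assume that all coefficients of $\Theta$ are at most $1-\delta$ for some $\delta>0$.
If two components of $\Theta$ have coefficients $\theta$ and $\theta'$, give each component of their intersection the weight $w=2-\theta-\theta'$.
If $w<1$, blow up that component and add the exceptional divisor to $\Theta$ with coefficient $1-w$.
This operation is crepant.
It preserves the hypotheses on $T$ and $\Theta$, because the center is transversal to $T$.
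It removes one intersection of weight $w$ and creates finitely many of weight at least $w+\delta$.
So after finitely many blow-ups all weights are at least one, and then $(T,\Theta|_T)$ is canonical by \cite[Corollary 2.31]{km}.

We replace $X$ by this model and $L$ by its pullback.
Now $L$ and $L|_T$ are only semi-ample and big, but that suffices.
In particular, $N(D_T)$ exists by Lemma \ref{lem--fixed} (4).
\end{step1}

\begin{step1}
Next we lower the boundary.

Adding a general member of $D_T-N(D_T)$ to $N(D_T)$ gives a member $C'\in|D_T|_\R$ with the smallest possible coefficient along every component of $\Theta|_T$.
Each component $Q$ of the germ $\Theta$ is smooth and has connected fiber over $y$.
The intersection $Q\cap T$ is smooth and has the same fiber, so it is irreducible.
Hence there is a divisor $G$ with $0\leq G\leq\Theta$ such that $G|_T$ is the coefficientwise minimum of $\Theta|_T$ and $C'$.
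All members of $|D_T|_\R$ contain $G|_T$, so
\begin{equation}\label{eq--lower}
N(D_T)=N(D_T-G|_T)+G|_T.
\end{equation}
Put $C=C'-G|_T$.
Let $L'$ be a general member of $L$, and put $\Psi=\Theta-G+L'$ and $\Psi_T=\Psi|_T$.
Then $\Psi$ is big, $(X,T+\Psi)$ is plt, and $(T,\Psi_T)$ is canonical.
Moreover $0\leq C\sim_\R K_T+\Psi_T$, and $C$ has no component in common with $\Psi_T$.
\end{step1}

\begin{step1}
We show that an MMP on $X$ induces a semi-ample model on $T$.

Take a terminating $(K_X+\Psi)$-MMP $X=X_0\dashrightarrow\cdots\dashrightarrow X_m$.
Let $c_i\colon X_i\to Z_i$ be its extremal contractions, including $c_m$ if it ends with a Mori fiber space.
Since $T\sim0$, this is also a $(K_X+T+\Psi)$-MMP.
As long as $T$ is not contracted, its transform $T_i$ is the divisor of $u$ on $X_i$, and $(X_i,T_i+\Psi_i)$ is plt.
So $T_i$ is normal, and
$$(K_{X_i}+T_i+\Psi_i)|_{T_i}=K_{T_i}+\Psi_{T_i}\quad\text{with}\quad\Psi_{T_i}\geq0.$$
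We prove the following by induction on $i$, the case $i=0$ being trivial.
\begin{itemize}
\item[$(*)_i$] The map $X\dashrightarrow X_i$ is an isomorphism at general points of $T$ and of each component of $\Psi_T$.
Its inverse is an isomorphism at general points of each prime divisor on $T_i$.
\end{itemize}

Assume $(*)_i$.
Then $T\dashrightarrow T_i$ is a bimeromorphic contraction that pushes $\Psi_T$ forward to $\Psi_{T_i}$.
So the pushforward $C_i$ of $C$ satisfies $C_i\sim_\R(K_{X_i}+\Psi_i)|_{T_i}$.
A curve that is contracted by $c_i$ and meets $T_i$ lies in $T_i$, because $u$ is constant on it.
It is $C_i$-negative, so it lies in $\Supp C_i$.
Writing $\Ex(c_i)$ for the union of the contracted curves, we obtain
$$\Ex(c_i)\cap T_i\subset\Supp C_i.$$
Thus $c_i$ is bimeromorphic, and $J=c_i(\Ex(c_i))$ contains neither the image of $T$ nor the image of any component of $\Psi_T$.
The step is an isomorphism over $Z_i\setminus J$, so the first half of $(*)_{i+1}$ holds.

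On the normalized graph of $X_i\dashrightarrow X_{i+1}$, consider the difference of pullbacks
$$E=(K_{X_i}+T_i+\Psi_i)-(K_{X_{i+1}}+T_{i+1}+\Psi_{i+1}).$$
It is exceptional over $Z_i$, and $-E$ is ample over $Z_i$.
So $E\geq0$, and its support is the whole inverse image of $J$.
Restricting $E$ to the transform of $T$, we find that
$$a(P,T_i,\Psi_{T_i})\leq a(P,T_{i+1},\Psi_{T_{i+1}})$$
for every prime divisor $P$ over $T$, with strict inequality if $P$ maps into $J$.
If a prime divisor $P$ on $T_{i+1}$ mapped into $J$, we would have
$$a(P,T,\Psi_T)\leq a(P,T_i,\Psi_{T_i})<a(P,T_{i+1},\Psi_{T_{i+1}})\leq0.$$
As $(T,\Psi_T)$ is canonical, $P$ would be a component of $\Psi_T$.
But no such component maps into $J$.
This proves $(*)_{i+1}$.

Since every $c_i$ is bimeromorphic, $X\dashrightarrow X_m$ is a semi-ample model of $K_X+\Psi\sim_\R D-G$.
By $(*)_m$ and adjunction, $T\dashrightarrow T_m$ is a semi-ample model of $K_T+\Psi_T$.
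Lemma \ref{lem--fixed} (3) now shows that $N(D-G)$ has coefficient zero along $T$ and that
\begin{equation}\label{eq--restrict}
N(D-G)|_T=N(D_T-G|_T).
\end{equation}
\end{step1}

\begin{step1}
Finally we add $G$ back.

We now know that $|D|_\R\neq\emptyset$, so $N(D)$ exists.
Lemma \ref{lem--fixed} (1) gives $N(D)\leq N(D-G)+G$, and so $N(D)$ has coefficient zero along $T$.
The divisor $D_T-N(D)|_T$ is semi-ample.
The same lemma, together with \eqref{eq--restrict} and \eqref{eq--lower}, yields
$$N(D_T)\leq N(D)|_T\leq N(D-G)|_T+G|_T=N(D_T).$$
Hence equality holds throughout.\qedhere
\end{step1}
\end{proof}

\section{Log MMP for lc pairs}\label{sec5}

\subsection{Algebraization}

\begin{lem}\label{lem--algebraize}
Let $M\subset\C^n$ be a polydisc centered at $0$, and let $\PP$ be a product of projective spaces.
Let $V\subset\PP\times M$ be a closed submanifold with an snc divisor $\sum_j\Sigma_j$.
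Assume that the fibers of $V$ and of each $\Sigma_j$ over $0$ are nonempty and connected.
After shrinking $M$, there exist
\begin{itemize}
\item a smooth affine variety $S$,
\item an embedding of $M$ as a submanifold $\{u_1=\dots=u_r=0\}$ of an open subset of $S^{\rm an}$, and
\item a smooth closed subvariety $V^\sharp\subset\PP\times S$ with an snc divisor $\sum_j\Sigma_j^\sharp$, where each $\Sigma_j^\sharp$ is prime,
\end{itemize}
with the following properties.
For $G=\sum g_j\Sigma_j$ we write $G^\sharp=\sum g_j\Sigma_j^\sharp$.
\begin{enumerate}[(1)]
\item $V=V^\sharp\times_SM$ and $\Sigma_j=\Sigma_j^\sharp\times_SM$.
At every point of $V$, the functions $u_1,\dots,u_r$ and local equations of the $\Sigma_j^\sharp$ through that point are part of a coordinate system on $V^\sharp$.
\item Let $a\in\R$, $G=\sum g_j\Sigma_j$ and $\xi\in\Pic(\PP)\otimes\R$.
If $aK_V+G\sim_\R\xi|_V$ over a neighborhood of $0$, then $aK_{V^\sharp}+G^\sharp\sim_\R\xi|_{V^\sharp}$.
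\end{enumerate}
\end{lem}

\begin{proof}
Localizing the algebras in Theorem \ref{thm--popescu} (1), we write $R=\OO_{M,0}$ as a filtered colimit of local rings $\OO_{S,s}$ of smooth varieties at closed points.
Each stage gives a holomorphic germ $(M,0)\to(S,s)$.
At late stages the coordinates of $M$ lift to $\OO_{S,s}$.
The germ then has a left inverse, so it is an embedding.
Let $u_1,\dots,u_r$ be part of a coordinate system on $S^{\rm an}$ defining its image.

By GAGA, $V$ and the $\Sigma_j$ come from closed subschemes of $\PP\times{\rm Spec}\,R$.
Let $c$ be the codimension of $V$ in $\PP\times M$.
Locally, the first subscheme is defined by $c$ equations, and each of the others by one more.
Indeed, this can be checked in the completed local rings at closed points, which agree with the analytic ones.
These data are of finite presentation.
So they descend to closed subschemes $\Sigma_j^\sharp\subset V^\sharp\subset\PP\times{\rm Spec}\,\OO_{S,s}$, locally defined by the same numbers of equations, at some stage \cite[\S8]{ega}.
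At later stages we use their base changes.

Take a point of $V$ over $0$.
Consider the $c$ equations of $V^\sharp$ there, together with the further equations of the $\Sigma_j^\sharp$ through the point.
Their restrictions to $\PP\times M$ have independent differentials, because $V$ is smooth and $\sum\Sigma_j$ is snc.
Hence these equations and $u_1,\dots,u_r$ have independent differentials on $\PP\times S$.
After spreading out and shrinking $S$ and $M$, properness shows that $V^\sharp$ is smooth, that $\sum\Sigma_j^\sharp$ is snc, and that (1) holds.
The fibers over $s$ are connected, so after a further shrinking $V^\sharp$ and the $\Sigma_j^\sharp$ are irreducible.
We may also assume that $\omega_S$ is trivial.

Let $\mathcal I$ be the ideal of $V^\sharp$.
The line bundles
$$\omega_{V^\sharp}\simeq\omega_\PP|_{V^\sharp}\otimes\det(\mathcal I/\mathcal I^2)^{-1},\qquad\OO_{V^\sharp}(\Sigma_j^\sharp),$$
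and those coming from $\PP$ are compatible with passage to later stages.
They pull back to the corresponding bundles on $V$.
An integral relation among the latter holds over $R$ by GAGA, and therefore at some stage by \cite[8.5.2]{ega}.
The integral relations form a finitely generated group, so one stage serves for all of them.
They span the real relations, and (2) follows.
\end{proof}

\subsection{Proof of main results}

We treat the two theorems together, with the following notation.
\begin{itemize}
\item[(I)] In Theorem \ref{thm--ample}, put $\Delta=B+A$.
\item[(II)] In Theorem \ref{thm--trivial}, put $\tilde X=X$, $f={\rm id}$, $\Delta=\tilde\Gamma=\tilde B=B$ and $\tilde H=H$.
\end{itemize}
In both cases $K_{\tilde X}+\tilde\Gamma=f^*(K_X+\Delta)$, and we put $D_t=K_{\tilde X}+\tilde\Gamma+t\tilde H$.

Fixed parts and steps of the MMP depend only on $\R$-linear equivalence classes.
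So in case (I) we may replace $A$ by a general member while studying them.
Thus we assume that $(\tilde X,\tilde\Gamma)$ is dlt in both cases.

\begin{thm}\label{thm--affine}
Suppose that each $D_t$ with $0<t\leq1$ is $\R$-linearly equivalent to an effective divisor over a neighborhood of $W$.
Then there is $\epsilon>0$ such that, for every $y\in W$, the fixed part $N_y(D_t)$ exists for $t\in(0,\epsilon]$ and has the form $N'_y+tN''_y$ with $N'_y$ and $N''_y$ independent of $t$.
\end{thm}

\begin{proof}
Since $W$ is compact, it suffices to find an $\epsilon$ that works for all points of $W$ near a given $y_0\in W\cap\pi(X)$.
We shrink $Y$ around $y_0$ and embed it as a closed subspace of a polydisc $M$ centered at $y_0$.
Treating components separately, we may assume that $\pi^{-1}(y_0)$ is connected.

\begin{step2}
We pass to a log smooth pair with an ample scaling divisor.

Apply Theorem \ref{thm--resol} to $(\tilde X,\tilde B+f^*A)$ to get $g\colon V\to\tilde X$ and $F$.
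Every $g$-exceptional divisor has discrepancy greater than $-1$ for $(\tilde X,\tilde\Gamma)$.
In case (II) this uses the fact that $\Supp A$ contains no lc center of $(X,B)$, which holds because $(X,B+A)$ is lc.
Put $h=f\circ g$ and $\Theta=g_*^{-1}\tilde\Gamma+\Ex(g)$.
Then
$$K_V+\Theta=h^*(K_X+\Delta)+E,\qquad E\geq0,\qquad\Supp E=\Ex(g).$$
After scaling down $F$, we may assume that $F\leq E$ and that $L=g^*\tilde H-F$ is ample.
For $0<t\leq1$ we have
\begin{equation}\label{eq--resol}
K_V+\Theta+tL=g^*D_t+(E-tF),
\end{equation}
where $E-tF$ is effective and $g$-exceptional.

Define $B_V$ and $A_V$ by $K_V+B_V=h^*(K_X+B)$ and $A_V=h^*A$.
The divisors $B_V$, $A_V$, $\Theta$ and $E$ are supported on one snc divisor $\sum\Sigma_j$.
After shrinking $M$, each $\Sigma_j$ has nonempty connected fiber over $y_0$.
\end{step2}

\begin{step2}
We construct an algebraic lc pair of the same type as $(X,\Delta)$.

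Near $\pi^{-1}(y_0)$, every Cartier divisor is a difference of very ample ones.
So we can embed $X$ into $\PP'\times M$, for a product $\PP'$ of projective spaces, in such a way that the $\R$-linear equivalence classes of $K_X+B$ and $A$ come from $\PP'$.
Likewise we embed $V$ into $\PP''\times M$ so that the class of $L$ comes from $\PP''$.
Together with $h$, this embeds $V$ into $\PP'\times\PP''\times M$.
We apply Lemma \ref{lem--algebraize}.
The class on $\PP''$ that gives $L$ defines an $\R$-divisor $L^\sharp$ on $V^\sharp$.
It is ample on the fiber over $y_0$, hence ample after shrinking $S$.

Let $h^\sharp\colon V^\sharp\to X^\sharp$ be the Stein factorization of the projection $V^\sharp\to\PP'\times S$.
Over $\PP'\times M$ this projection is $h$, so one of its fibers is a point.
Hence $h^\sharp$ is birational.
Suppose that $\Sigma_j$ is $h$-exceptional.
The $r$ equations $u_1=\dots=u_r=0$ cut out the nonempty set $h(\Sigma_j)$ from the image of $\Sigma_j^\sharp$ in $\PP'\times S$.
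So that image has dimension at most
$$\dim h(\Sigma_j)+r\leq\dim V-2+r=\dim V^\sharp-2,$$
and $\Sigma_j^\sharp$ is $h^\sharp$-exceptional.

It follows that $B^\sharp:=h^\sharp_*B_V^\sharp$ and $A^\sharp:=h^\sharp_*A_V^\sharp$ are effective.
By Lemma \ref{lem--algebraize} (2), the classes of $K_{V^\sharp}+B_V^\sharp$ and $A_V^\sharp$ come from $\PP'$, hence from $X^\sharp$.
Therefore $K_{X^\sharp}+B^\sharp$ and $A^\sharp$ are $\R$-Cartier, and
$$K_{V^\sharp}+B_V^\sharp=h^{\sharp*}(K_{X^\sharp}+B^\sharp),\qquad A_V^\sharp=h^{\sharp*}A^\sharp.$$
The divisors $B_V^\sharp$ and $B_V^\sharp+A_V^\sharp$ have snc support and coefficients at most one.
So $(X^\sharp,B^\sharp)$ and $(X^\sharp,B^\sharp+A^\sharp)$ are lc.

In case (I), the fiber of $X^\sharp$ over $y_0$ is finite over $\pi^{-1}(y_0)\subset\PP'$.
Thus $A^\sharp$ is ample on this fiber, hence ample after shrinking $S$.
We put $\Delta^\sharp=B^\sharp+A^\sharp$.
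In case (II), we have $K_V+B_V+A_V\sim_\R0$ near $y_0$, so Lemma \ref{lem--algebraize} (2) gives $K_{X^\sharp}+B^\sharp+A^\sharp\sim_\R0$.
We put $\Delta^\sharp=B^\sharp$.
In both cases
\begin{equation}\label{eq--sharp}
K_{V^\sharp}+\Theta^\sharp=h^{\sharp*}(K_{X^\sharp}+\Delta^\sharp)+E^\sharp,
\end{equation}
where $E^\sharp$ is effective and $h^\sharp$-exceptional.
From now on $S$ and $M$ are fixed.
\end{step2}

\begin{step2}
We compare the fixed parts on $V^\sharp$ and on $\tilde X$.

Put $D_t^\sharp=K_{V^\sharp}+\Theta^\sharp+tL^\sharp$.
Fix $y\in W\cap M$ and $t\in(0,1]$.
Over the germ $(S^{\rm an},y)$, consider
$$V^\sharp=V^{(0)}\supset V^{(1)}\supset\dots\supset V^{(r)}=V,\qquad V^{(k)}=\{u_1=\dots=u_k=0\}.$$
By Lemma \ref{lem--algebraize} (1), each inclusion satisfies the smoothness and snc hypotheses of Proposition \ref{prop--restriction}.
By \eqref{eq--resol}, the set $|K_V+\Theta+tL|_\R$ is nonempty, and all its members contain $E-tF$.
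We apply Proposition \ref{prop--restriction} $r$ times, starting from $V$ and going up, and then use Lemma \ref{lem--fixed} (2).
This shows that $N_y(D_t^\sharp)$ and $N_y(D_t)$ exist and that
\begin{equation}\label{eq--compare}
N_y(D_t)+E-tF=N_y(D_t^\sharp)|_{V^{(1)}}\cdots|_{V^{(r)}}.
\end{equation}
(If $r=0$, existence follows from Lemma \ref{lem--fixed} (4).)
\end{step2}

\begin{step2}
We conclude with the algebraic MMP.

By the previous step, each $D_t^\sharp$ with $0<t\leq1$ is $\R$-linearly equivalent to an effective divisor over an analytic neighborhood of $y_0$ in $S$.
Such a neighborhood contains very general points of the image of $V^\sharp$.
So these divisors, and hence $D_0^\sharp$, are pseudo-effective over $S$.
By \eqref{eq--sharp}, so is $K_{X^\sharp}+\Delta^\sharp$.

Theorem \ref{thm--alg} (1) gives a log minimal model of $(X^\sharp,\Delta^\sharp)$ over $S$.
By \eqref{eq--sharp} and Theorem \ref{thm--alg} (2), some $D_0^\sharp$-MMP over $S$, with scaling of a general member of a large multiple of $L^\sharp$, ends with a log minimal model $\phi\colon V^\sharp\dashrightarrow V'$.
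By the algebraic form of Lemma \ref{lem--scaling} (1), there is $\epsilon\in(0,1]$ such that $\phi$ is a semi-ample model of $D_t^\sharp$ for all $t\in(0,\epsilon]$.
It remains one over the analytic germ at each $y\in W\cap M$.
So
$$N_y(D_t^\sharp)=p^*D_t^\sharp-q^*\phi_*D_t^\sharp$$
is affine in $t\in(0,\epsilon]$.
By \eqref{eq--compare}, so is $N_y(D_t)$.\qedhere
\end{step2}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm--ample} and \ref{thm--trivial}]
By Lemma \ref{lem--scaling} (2), we can run a $D_0$-MMP
$$\tilde X=\tilde X_0\dashrightarrow\tilde X_1\dashrightarrow\cdots$$
with scaling of $\tilde H$, stopping only at $\lambda_i=0$ or at a contraction of fiber type.
Suppose that it never stops.
Then all $\lambda_i$ are positive and $\lambda_i\to0$.
By Lemma \ref{lem--scaling} (1), each $D_t$ with $0<t\leq1$ has a semi-ample model over a neighborhood of $W$.
So Theorem \ref{thm--affine} applies and gives $\epsilon>0$.

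Choose $i$ with $\lambda_i<\lambda_{i-1}\leq\epsilon$, and let $p$ and $q$ resolve $\tilde X\dashrightarrow\tilde X_i$.
For each $y\in W$, Lemma \ref{lem--fixed} (3) gives
$$N_y(D_t)=p^*D_t-q^*D_{i,t}\qquad\text{for }t\in[\lambda_i,\lambda_{i-1}].$$
Both sides are affine on $(0,\epsilon]$, so they agree on all of $(0,\epsilon]$.
Hence $q^*D_{i,t}=p^*D_t-N_y(D_t)$ is semi-ample over a neighborhood of $y$ for all $t\in(0,\epsilon]$.
This holds for every $y\in W$, so $\lambda_i=0$, a contradiction.

Thus the MMP stops at some $\tilde X_m$.
In case (I) we now return to the original divisor $A$, for which the same sequence is an MMP.
Along it, the discrepancies of $(\tilde X,\tilde\Gamma)$, which are those of $(X,\Delta)$, do not decrease.
They increase strictly for contracted divisors.
A divisor extracted by $X\dashrightarrow\tilde X_m$ is $f$-exceptional, so it has coefficient one in $\tilde B$, and hence in the boundary $\tilde\Gamma$.
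Therefore $(\tilde X_m,\tilde\Gamma_m)$ is a log minimal model or a Mori fiber space of $(X,\Delta)$ over $Y$ around $W$.
\end{proof}

\end{document}
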